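\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\title{The second homotopy group of a Sasaki-Einstein manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\rank}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\reg}{\mathrm{reg}}
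\newcommand{\nr}{\mathrm{nr}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\begin{abstract}
We show that the torsion in the second homotopy group of a closed Sasaki-Einstein manifold of dimension $2n-1$ is generated by $(n-1)(n-2)$ elements, after multiplication by an integer depending only on $n$. This extends Koll\'ar's topological obstruction from dimension five to all dimensions. It follows from a Jordan-type theorem for the Brauer groups of log Fano varieties. As an application, in every odd dimension at least seven there are simply connected, spin, Sasakian manifolds of positive scalar curvature which are not homotopy equivalent to any Sasaki-Einstein manifold.
\end{abstract}
\maketitle

\section{Introduction}
A central question in Sasakian geometry asks which closed manifolds carry a Sasaki-Einstein metric. Once the complex structure of the cone and the Reeb field are fixed, existence is equivalent to K-stability by the theorem of Collins-Sz\'ekelyhidi~\cite{CS}. This criterion, and the earlier method of $\alpha$-invariants, have produced a large supply of examples. They include infinitely many families on every homotopy sphere of odd dimension at least five that bounds a parallelizable manifold \cite{BGK,CS,LST}, and metrics on connected sums of copies of $S^3\times S^4$~\cite{JKPW2}.

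It is harder to show that a given manifold admits no such metric. The same manifold can be the link of infinitely many Fano cones, and an obstruction has to rule out all of them at once. There are some general restrictions. The fundamental group is finite, the universal cover is spin and has positive scalar curvature, and the cohomology satisfies the constraints valid for all Sasakian manifolds, such as the hard Lefschetz property and the vanishing of higher Massey products (see \cite{BG,BFMT}). In dimension five Koll\'ar~\cite{Kol05} discovered a restriction of a different kind. If $L$ is a simply connected Sasaki-Einstein $5$-manifold, then the torsion subgroup of $H_2(L,\Z)$ is one of
\begin{equation}\label{eq:kollar}
(\Z/m)^2,\quad (\Z/5)^4,\quad (\Z/4)^4,\quad (\Z/3)^4,\quad (\Z/3)^6,\quad (\Z/3)^8,\quad (\Z/2)^{2g}.
\end{equation}
Neither the order nor the rank is bounded, but after multiplication by $60$ each of these groups is generated by two elements. This theorem underlies the subsequent work on the classification of Sasaki-Einstein $5$-manifolds (see \cite{BG,JKPW1}). Its proof uses the geometry of log del Pezzo surfaces, and to our knowledge no restriction of this kind was known in any higher dimension.

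Our main result shows that Koll\'ar's phenomenon occurs in all dimensions. We call a Sasakian manifold \emph{positive} if its transverse Ricci curvature is positive. Sasaki-Einstein manifolds are positive.

\begin{thm}\label{thm:main}
For every $n\geq 3$ there is a positive integer $N$ with the following property. If $L$ is a closed, positive Sasakian manifold of dimension $2n-1$, then the group
\[ N\cdot \Tors \pi_2(L) \]
can be generated by $(n-1)(n-2)$ elements.
\end{thm}

When $L$ is simply connected, $\pi_2(L)=H_2(L,\Z)$. The theorem then implies that
\[ \dim H^2(L,\Z/p)\leq b_2(L)+(n-1)(n-2) \]
for all primes $p>N$. For $n=3$ we recover the optimal number of generators in \eqref{eq:kollar}. No assumption is made on the volume or on the regularity of the Reeb field. We will see in Section~\ref{sec:examples} that in each dimension neither the exponent nor the rank of $\Tors\pi_2(L)$ is bounded among Sasaki-Einstein manifolds, so the shape of the statement cannot be simplified. We do not obtain an explicit value of $N$, and we do not expect the number of generators to be optimal for $n\geq 4$.

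The obstruction is independent of the general restrictions listed above.

\begin{cor}\label{cor:examples}
For every $n\geq 4$ there are infinitely many homotopy types of closed, simply connected, spin manifolds of dimension $2n-1$ which admit a Sasakian structure and a metric of positive scalar curvature, but which are not homotopy equivalent to any Sasaki-Einstein manifold.
\end{cor}

The torsion in the second homology of a smooth complex variety is measured by its Brauer group. We will deduce Theorem~\ref{thm:main} from the following algebraic result, in which the singularities are arbitrary klt singularities.

\begin{thm}\label{thm:brauer}
For every $d\geq1$ there are a positive integer $N$ and an $\epsilon>0$ with the following property. Let $(Y,\Delta)$ be a log Fano pair of dimension $d$, and let $D$ be the union of the components of $\Delta$ with coefficient at least $1-\epsilon$. Then every finite subgroup of
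\[ N\cdot \Br(Y_{\reg}\setminus D) \]
can be generated by $d(d-1)$ elements.
\end{thm}

The case $\Delta=0$ concerns the smooth locus of a klt Fano variety. The bound is optimal up to a factor of two, since $\Br((\C^*)^d)=(\Q/\Z)^{d(d-1)/2}$. The analogous statement in degree one is the Jordan property for the fundamental groups of log Fano pairs and klt singularities, due to Prokhorov-Shramov~\cite{PS}, Braun~\cite{Braun} and Braun-Filipazzi-Moraga-Svaldi~\cite{BFMS}. There one studies a finite group acting on a cover of the same dimension. This is not available in degree two, where a class of order $p$ gives only a fibration of relative dimension at least $p-1$.

The proof rests on Birkar's boundedness theorems \cite{Bir19,Bir21}. In Section~\ref{sec:mfs} we follow his method to pass to a Mori fiber space with a bounded complement and bounded general fibers (see also Koll\'ar-Xu~\cite{KX} for the use of such fibrations in topological questions). In Section~\ref{sec:fibers} we estimate the contribution of the general fiber, using Hodge theory and a theorem of Campana-P\u{a}un~\cite{CP}. The main difficulty is that the number and the complexity of the degenerate fibers are not bounded. In Section~\ref{sec:degenerate} we show that, up to a bounded multiple, a class can ramify only along those divisors in the base whose log canonical threshold is very small. Here we use toroidal models of bounded families, an idea taken from Birkar~\cite{Bir23}. The induction is carried out in Section~\ref{sec:mainproof}. Section~\ref{sec:examples} contains the examples, and Section~\ref{sec:discuss} some open questions.

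\section{Basic definitions}\label{sec:background}
In this section we fix our conventions on torsion groups, residues and pairs. Throughout we write $\Lambda=\Q/\Z$, and we identify it with the roots of unity in $\C$.

For a torsion abelian group $G$ we write $\rank G\leq r$ if every finite subgroup of $G$ can be generated by $r$ elements. This condition passes to subgroups and quotients, and the rank is subadditive in exact sequences.

\begin{lem}\label{lem:rank}
Let $0\to G'\to G\to G''$ be an exact sequence of torsion abelian groups. If $\rank (N'G')\leq r'$ and $\rank (N''G'')\leq r''$, then $\rank(N'N''G)\leq r'+r''$.
\end{lem}
\begin{proof}
Let $G_1=N''G$ and $H=G_1\cap G'$. Then $\rank (N'H)\leq r'$, while $N'G_1/N'H$ is a quotient of $G_1/H\subset N''G''$.
\end{proof}

A quantity is \emph{bounded} if it is bounded in terms of the dimension and of the constant $c$, in statements where such a constant appears. We say that $G$ has \emph{essential rank at most $r$} if $\rank(NG)\leq r$ for some bounded positive integer $N$. By the lemma, essential rank is subadditive.

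For a field $K\supset\C$ we write $H^i(K)=H^i(K,\Lambda)$. Thus $H^0(K)=\Lambda$, the group $H^1(K)$ consists of the characters of the Galois group, and $H^2(K)=\Br(K)$. A discrete valuation $v$ of $K$, trivial on $\C$, with residue field $\kappa(v)$, gives residue maps
\[ \partial_v: H^i(K)\to H^{i-1}(\kappa(v)). \]
A class is \emph{unramified} at $v$ if its residue vanishes. We will use the following standard facts, for which see \cite[Chapters 1 and 3]{CTS}.
\begin{itemize}
\item[(R1)] If $v'$ extends $v$ to a field $K'\supset K$ with ramification index $r$, then $\partial_{v'}(\alpha|_{K'})=r\cdot\partial_v(\alpha)|_{\kappa(v')}$.
\item[(R2)] If $U$ is a smooth variety with function field $K$, then $H^1(U,\Lambda)$ and $\Br(U)$ are the subgroups of $H^1(K)$ and $H^2(K)$ consisting of the classes unramified at all prime divisors of $U$.
\item[(R3)] If $S\subset U$ is a smooth divisor in a smooth variety and $\alpha\in \Br(U\setminus S)$, then $\partial_S\alpha$ is unramified at all prime divisors of $S$.
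\end{itemize}
For a smooth complex variety $U$ the map $H^2(U,\Lambda)\to\Br(U)$ is surjective, and there is an exact sequence
\begin{equation}\label{eq:brauerseq}
0\to \Lambda^{b_2(U)-\rho(U)}\to \Br(U)\to \Tors H^3(U,\Z)\to 0,
\end{equation}
where $\rho(U)$ is the rank of the image of $\Pic(U)$ in $H^2(U,\Z)$. Note that $\Tors H^3(U,\Z)$ is isomorphic to $\Tors H_2(U,\Z)$.

\begin{defn}
Let $Y$ be a normal variety and $D$ a reduced divisor on $Y$. For $i=1,2$ we denote by $H^i_{\nr}(Y,D)\subset H^i(\C(Y))$ the group of classes that are unramified at every prime divisor of $Y$ not contained in $D$.
\end{defn}

By (R2) we have $H^2_{\nr}(Y,D)=\Br(Y_{\reg}\setminus D)$.

A \emph{pair} $(Y,\Delta)$ consists of a normal projective variety and an effective $\Q$-divisor such that $K_Y+\Delta$ is $\Q$-Cartier. We write $a(E,Y,\Delta)$ for the log discrepancy of a divisor $E$ over $Y$. The pair is \emph{log Fano} if it is klt and $-(K_Y+\Delta)$ is ample, and in this case $Y$ is of \emph{Fano type}. The pair is \emph{Calabi-Yau} if it is lc and $K_Y+\Delta\sim_\Q0$. It is a \emph{$\nu$-complement} if it is lc and $\nu(K_Y+\Delta)\sim0$. All coefficients and log discrepancies of a $\nu$-complement lie in $\frac1\nu\Z$. On a $\Q$-factorial variety of Fano type the minimal model program can be run for any divisor, it terminates, and it preserves the Fano type property~\cite{BCHM}.

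The following class of boundaries is suited to induction.

\begin{defn}
Let $Y$ be of Fano type. An \emph{admissible boundary} on $Y$ is a divisor
\[ \Theta=\sum_P\Big(1-\frac1{m_P}\Big)P,\qquad m_P\in\{1,2,\ldots,\infty\}, \]
such that for every rational $s\in(0,1)$ there is a klt Calabi-Yau pair $(Y,\Gamma)$ with $\Gamma\geq s\Theta$. For an integer $\nu$ we denote by $\Theta^{>\nu}$ the union of the prime divisors $P$ with $m_P>\nu$.
\end{defn}

If $(Y,\Delta)$ is log Fano, then any $\Theta\leq\Delta$ with coefficients of this form is admissible, as one sees by adding to $\Delta$ a general ample $\Q$-divisor.

\section{Complements and Mori fiber spaces}\label{sec:mfs}
We will use the following two theorems of Birkar. The first is a special case of \cite[Theorem 1.7]{Bir19}, and the second follows from \cite[Theorem 1.1]{Bir21}.

\begin{thm}\label{thm:complements}
For every $d$ there is an integer $\nu$ with the following property. Let $(Y,\Theta)$ be an lc pair of dimension at most $d$ with coefficients in $\{1-1/m : m=1,2,\ldots,\infty\}$. If $Y$ is of Fano type and $-(K_Y+\Theta)$ is nef, then there is a $\nu$-complement $(Y,\Delta)$ with $\Delta\geq\Theta$.
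\end{thm}

\begin{thm}\label{thm:BAB}
For every $d$ and $\epsilon>0$ there are integers $m$ and $c$ such that if $F$ is an $\epsilon$-lc Fano variety of dimension at most $d$, then $-mK_F$ is a very ample Cartier divisor of degree at most $c$.
\end{thm}

For the rest of the paper we fix an upper bound for the dimensions of all our varieties, and we let $\nu$ be the corresponding integer in Theorem~\ref{thm:complements}.

\begin{prop}\label{prop:model}
Let $\Theta$ be an admissible boundary on a Fano type variety $Y$ of positive dimension. There is a birational map $Y\dashrightarrow X$, a $\nu$-complement $(X,\Delta)$ and a Mori fiber space $f:X\to B$ such that:
\begin{enumerate}
\item $X$ is $\Q$-factorial, of Fano type and $\frac1\nu$-lc.
\item Every prime divisor $Q$ on $X$ not contained in $\fl{\Delta}$ is the birational transform of a prime divisor on $Y$, and $1-1/m_Q\leq\coeff_Q\Delta$.
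\end{enumerate}
In particular $m_Q\leq\nu$ for every such $Q$, and so $H^i_{\nr}(Y,\Theta^{>\nu})\subset H^i_{\nr}(X,\fl{\Delta})$.
\end{prop}
\begin{proof}
After a small modification we can assume that $Y$ is $\Q$-factorial. The divisor $-(K_Y+\Theta)$ is pseudoeffective, since it is a limit of the effective classes $\Gamma-s\Theta$. A minimal model program for this divisor gives a birational contraction $Y\dashrightarrow Y_1$ such that $-(K_{Y_1}+\Theta_1)$ is nef. A klt Calabi-Yau pair remains one under birational contractions, so $(Y_1,s\Theta_1)$ is klt for all $s<1$, and $(Y_1,\Theta_1)$ is lc. Theorem~\ref{thm:complements} gives a $\nu$-complement $\Delta_1\geq\Theta_1$.

Since $Y_1$ is klt, there are finitely many divisors $E$ over $Y_1$ with $a(E,Y_1,0)<1/\nu$. Each of them has $a(E,Y_1,\Delta_1)=0$, because this number lies in $\frac1\nu\Z$. By \cite[Corollary 1.4.3]{BCHM} there is a $\Q$-factorial model $Y_2\to Y_1$ extracting exactly these divisors. Then $Y_2$ is $\frac1\nu$-lc, and the crepant pullback $\Delta_2$ of $\Delta_1$ is a $\nu$-complement in which the exceptional divisors have coefficient one. Let $(Y_1,\Gamma)$ be a klt Calabi-Yau pair. For small $s>0$ the crepant pullback of $(1-s)\Delta_1+s\Gamma$ is a klt Calabi-Yau boundary on $Y_2$ which contains all exceptional divisors. It is therefore big, and so $Y_2$ is of Fano type.

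Finally we run a $K_{Y_2}$-minimal model program. It preserves the $\frac1\nu$-lc condition, and it ends with a Mori fiber space $X\to B$. We let $\Delta$ be the pushforward of $\Delta_2$. Properties (1) and (2) hold by construction. The last claim follows because a coefficient of $\Delta$ less than one is at most $1-1/\nu$.
\end{proof}

Let $f:X\to B$ and $\Delta$ be as in the proposition. For a prime divisor $P\subset B$ we define
\[ t_P=\max\{t : (X,\Delta+tf^*P)\text{ is lc over the generic point of }P\}. \]
Then $0\leq t_P\leq1$, and $t_P=1$ for all but finitely many $P$. We set
\begin{equation}\label{eq:ThetaB}
m_P=\fl{1/t_P},\qquad \Theta_B=\sum_P\Big(1-\frac1{m_P}\Big)P,
\end{equation}
with $m_P=\infty$ if $t_P=0$. We will repeatedly use that a positive integer $r$ with $rt_P\leq1$ satisfies $r\leq m_P$.

\begin{lem}\label{lem:base}
The variety $B$ is of Fano type, and $\Theta_B$ is an admissible boundary.
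\end{lem}
\begin{proof}
We use the canonical bundle formula in the form given by Ambro \cite[Theorem 4.1]{Amb} and its proof. If $(X,\Gamma)$ is klt and $K_X+\Gamma\sim_\Q f^*M$, then there is a klt pair $(B,\Gamma_B)$ with $K_B+\Gamma_B\sim_\Q M$, such that $\coeff_P\Gamma_B\geq 1-t_P(\Gamma)$ for all $P$. Here $t_P(\Gamma)$ is the threshold computed with $\Gamma$ in place of $\Delta$.

Let $(X,\Delta_0)$ be log Fano, and for small rational $s>0$ let $\Delta_s=(1-s)\Delta+s\Delta_0$, which is again a log Fano boundary. Choose an ample $\Q$-divisor $A$ on $B$ such that $-(K_X+\Delta_s)-f^*A$ is ample, and let $H$ be a general effective $\Q$-divisor in this class. Applying the formula to $\Gamma=\Delta_s+H$, we obtain a log Fano pair $(B,\Gamma_B)$ with $\coeff_P\Gamma_B\geq1-t_P(\Delta_s)$. Computing on a common log resolution shows that $t_P(\Delta_s)\to t_P$ as $s\to0$. Since $1-1/m_P\leq1-t_P$, the result follows.
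\end{proof}

We will write $k=\C(B)$, we let $F$ be the generic fiber of $f$, and we let $e$ be its dimension. A bar denotes base change to the algebraic closure $\bar k$. Since $\bar k$ is isomorphic to $\C$ as a field, we can apply results on complex varieties to $\bar F$. It is a $\frac1\nu$-lc Fano variety, so by Theorem~\ref{thm:BAB} a bounded multiple of $-K_F$ embeds $F$ in a projective space over $k$ with bounded degree. As $\nu\Delta$ is integral, $\Supp\Delta|_F$ has bounded degree as well.

\section{The general fiber}\label{sec:fibers}
In this section $(F,\Delta)$ is a complex Calabi-Yau pair of dimension $e\geq 1$, and $U=F_{\reg}\setminus\fl{\Delta}$. We write $\mathcal F^\bullet$ for the Hodge filtration on the cohomology of $U$. By Deligne~\cite{Del}, the space $\mathcal F^qH^q(U,\C)$ consists of the $q$-forms on $U$ with logarithmic poles along the boundary of a normal crossing compactification.

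\begin{lem}\label{lem:forms}
We have $\dim \mathcal F^qH^q(U,\C)\leq\binom eq$.
\end{lem}
\begin{proof}
Let $\mu:V\to F$ be a log resolution of $(F,\Delta)$, and let $\Delta_V$ be the sum of the strict transform of $\Delta$ and the reduced exceptional divisor. Then $K_V+\Delta_V$ is $\Q$-linearly equivalent to an effective exceptional divisor. So it is pseudoeffective, and it has degree zero on the movable class $\gamma=(\mu^*A)^{e-1}$, where $A$ is ample. Our forms are sections of $\Omega^q_V(\log\fl{\Delta_V})$.

Let $\pi:V^\sharp\to V$ be a Kawamata cover adapted to $\Delta_V$, and let $\mathcal E$ be the orbifold cotangent bundle on $V^\sharp$. It contains $\pi^*\Omega^1_V(\log\fl{\Delta_V})$, and $c_1(\mathcal E)=\pi^*(K_V+\Delta_V)$. The theorem of Campana-P\u{a}un \cite[Theorem 1.3]{CP} says that when $K_V+\Delta_V$ is pseudoeffective, every quotient of $\mathcal E^{\otimes q}$ has non-negative degree on the pullback of every movable class. It follows that every subsheaf of $\wedge^q\mathcal E$ has non-positive degree on $\pi^*\gamma$.

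It is enough to show that logarithmic $q$-forms which are linearly independent over $\C$ are independent over $\C(F)$. Otherwise there is a relation $\omega=\sum g_i\omega_i$ among such forms, in which the $\omega_i$ are independent over $\C(F)$ and $g_1$ is not constant. The determinant of the subsheaf of $\wedge^q\mathcal E$ generated by $\omega$ and the $\omega_i$ then has two sections with ratio $g_1$. Since $g_1$ vanishes along a divisor of $F$, this subsheaf has positive degree on $\pi^*\gamma$, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:fiber}
Suppose that $F$ has a very ample divisor of degree at most $c$. Then:
\begin{enumerate}
\item $H^1(U,\Lambda)$ has essential rank at most $2e$.
\item The free abelian group $\mathcal O(U)^*/\C^*$ has rank at most $e$.
\end{enumerate}
If in addition $F$ is a klt Fano variety, then:
\begin{enumerate}
\setcounter{enumi}{2}
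\item $\Br(U)$ has essential rank at most $e(e-1)$.
\item For every reduced divisor $\Sigma\leq\fl{\Delta}$, the group $\Pic(F_{\reg}\setminus\Sigma)$ is finitely generated, of bounded rank and with torsion of bounded order.
\end{enumerate}
\end{prop}
\begin{proof}
Let $A$ be the very ample divisor. Adjunction on a general curve section gives $\Delta\cdot A^{e-1}=-K_F\cdot A^{e-1}\leq(e-1)c+2$. Hence the varieties $F_{\reg}\setminus\Sigma$, for $\Sigma\leq\fl{\Delta}$, are fibers of finitely many morphisms of complex varieties. Such a morphism is a locally trivial topological fibration over each stratum of a finite stratification of its target~\cite{Ver}. So there are only finitely many possibilities for the integral homology of $F_{\reg}\setminus\Sigma$, and in particular its torsion is bounded.

The Hodge types occurring in $H^1(U)$ are $(1,0)$, $(0,1)$ and $(1,1)$. So $b_1(U)\leq2\dim \mathcal F^1H^1(U,\C)\leq2e$ by Lemma~\ref{lem:forms}, and this proves (1). Multiplicatively independent units $u_i$ give forms $d\log u_i$ with linearly independent residues, so (2) also follows from the lemma.

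If $F$ is klt Fano, then any resolution $V$ has $H^1(V,\mathcal O_V)=H^2(V,\mathcal O_V)=0$. The weight two part of $H^2(U,\Q)$ is therefore spanned by divisor classes, and the remaining Hodge types are $(2,1)$, $(1,2)$ and $(2,2)$. Thus
\[ b_2(U)-\rho(U)\leq 2\dim\mathcal F^2H^2(U,\C)\leq e(e-1), \]
and (3) follows from \eqref{eq:brauerseq}. Finally let $W=F_{\reg}\setminus\Sigma$. The group $\Pic(W)$ is a quotient of $\Pic(V)$, so it is finitely generated. By the Kummer sequence, a line bundle on $W$ with trivial first Chern class is divisible by every integer, and hence trivial. So $\Pic(W)$ embeds in $H^2(W,\Z)$, and (4) follows.
\end{proof}

\section{The degenerate fibers}\label{sec:degenerate}
We return to the fibration $f:X\to B$ and the $\nu$-complement $\Delta$ of Proposition~\ref{prop:model}, with $\dim B>0$. We will control the ramification, along a prime divisor $P\subset B$, of two kinds of classes.

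\subsection{Residues along the boundary}
Let $S$ be a component of $\fl{\Delta}$ that dominates $B$. Let $k_S$ be the algebraic closure of $k$ in $\C(S)$, and let $B_S$ be the normalization of $B$ in $k_S$. The degree $[k_S:k]$ is the number of geometric components of $S|_F$, so it is bounded.

\begin{lem}\label{lem:horizontal}
Let $P'$ be a prime divisor on $B_S$ lying over $P\subset B$.
\begin{enumerate}
\item The ramification index of $P'$ over $P$ is at most $m_P$.
\item Suppose that $m_P\leq\nu$. If $\alpha\in H^2_{\nr}(X,\fl{\Delta})$, and $\partial_S\alpha$ is the pullback of a class $\chi\in H^1(k_S)$, then $\nu!\,\chi$ is unramified at $P'$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $S'$ be the normalization of $S$, and choose a prime divisor $R\subset S'$ dominating $P'$. We write $\ord_R(P)$ and $\ord_R(P')$ for the orders along $R$ of local equations of $P$ and $P'$. By adjunction $(K_X+\Delta)|_{S'}=K_{S'}+\Delta_S$ with $\Delta_S\geq0$, and $(S',\Delta_S+t_Pf^*P)$ is lc over the generic point of $P$ (see \cite[Chapter 4]{Kol13}). Therefore
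\begin{equation}\label{eq:adj}
t_P\ord_R(P)\leq1-\coeff_R\Delta_S.
\end{equation}
The ramification index of $P'$ divides $\ord_R(P)$, so (1) follows.

For (2), let $\eta\in X$ be the generic point of the image of $R$. It has codimension two and it maps to the generic point of $P$. Since $t_P>0$, it is not an lc center of $(X,\Delta)$. Hence $(X,\Delta)$ is plt at $\eta$, and near $\eta$ the divisor $\fl{\Delta}$ is normal and equal to $S$. Let $\tilde X$ be the index one cover of the $\Q$-Cartier divisor $S$ over a neighborhood of $\eta$, and let $\tilde S$ be the preimage of $S$. The cover is \'etale in codimension one, so $(\tilde X,\tilde S)$ is plt. Thus $\tilde S$ is regular over $\eta$, and since it is Cartier, so is $\tilde X$. Let $\tilde R\subset\tilde S$ be a prime divisor over $R$, with ramification index $r$. Comparing the adjunction formulas on $\tilde X$ and $X$ gives $\coeff_R\Delta_S\geq1-1/r$. By \eqref{eq:adj},
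\[ r\cdot\ord_R(P')\leq r\cdot\ord_R(P)\leq m_P\leq\nu. \]
Near $\tilde R$ the pullback of $\alpha$ is ramified only along $\tilde S$, and by (R1) its residue there is the pullback of $\chi$. By (R3) this residue is unramified at $\tilde R$. Using (R1) again we get $r\ord_R(P')\cdot\partial_{P'}\chi=0$.
\end{proof}

\subsection{Classes from the base}
Let $Q$ be a prime divisor on $X$ dominating $P$. A class $\beta\in\Br(k)$ that is ramified at $P$ can become unramified at $Q$ if its residue dies in $\C(Q)$. This happens for conic bundles, where the two components of a singular fiber are conjugate. The next result shows that it can only happen for residues of bounded order, provided that $t_P>0$.

\begin{prop}\label{prop:vertical}
If $t_P>0$, then the kernel of $H^1(\C(P))\to H^1(\C(Q))$ has bounded exponent.
\end{prop}

We will show that $Q$ is a monomial valuation in a system of rational coordinates of bounded degree on $F$. The observation that a divisor of small log discrepancy must lie in the skeleton of every toroidal model is in the spirit of Musta\c{t}\u{a}-Nicaise~\cite{MN}.

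We use the toroidalization theorem of Abramovich-Karu \cite[Theorem 2.1]{AK}. Let $\mathcal Y\to T$ be a surjective morphism of projective varieties with geometrically integral generic fiber, and let $\mathcal Z\subset\mathcal Y$ be a proper closed subset. Then there are projective modifications $\mathcal V\to\mathcal Y$ and $T'\to T$ with smooth total spaces, and simple normal crossing divisors $\partial\mathcal V$ and $\partial T'$, such that $\partial \mathcal V$ contains the preimage of $\mathcal Z$ and the induced map $(\mathcal V,\partial\mathcal V)\to(T',\partial T')$ is a toroidal morphism. In particular it is log smooth in the sense of Kato~\cite{Kato}.

\begin{proof}[Proof of Proposition~\ref{prop:vertical}]
\emph{Step 1: finitely many toroidal families.} Since $F$ and $\Supp\Delta|_F$ have bounded degree, they define a $k$-point of a fixed projective scheme $\mathcal H$, which is a finite union of products of two Hilbert schemes. Let $\mathcal H^\circ\subset\mathcal H$ be the locally closed subset parametrizing geometrically integral varieties of dimension $e$ together with a proper closed subscheme.

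Let $T\subset\mathcal H$ be an irreducible subvariety whose generic point is in $\mathcal H^\circ$, and let $\mathcal Y\to T$ be the dominant component of the universal variety. Let $\mathcal Z\subset\mathcal Y$ be the union of the universal subscheme and the locus where $\mathcal Y\to T$ is not smooth, and apply the theorem above. There is a dense open set $T^\circ\subset T\cap \mathcal H^\circ$ over which $T'\to T$ is an isomorphism, which is disjoint from $\partial T'$, and over which each fiber of $\mathcal V$ is geometrically integral and maps birationally to the fiber of the universal variety. By Noetherian induction, finitely many such sets $T^\circ$ cover $\mathcal H^\circ$.

We cover each $\mathcal V$ by finitely many open sets $\mathcal V_\lambda$ on which the sheaf of relative logarithmic $1$-forms has a basis $d\log z_1,\ldots,d\log z_e$, where the $z_i$ are units on $\mathcal V_\lambda\setminus\partial\mathcal V$. The maps
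\[ \mathcal V_\lambda\setminus\partial\mathcal V\longrightarrow T'\times(\C^*)^e \]
given by the $z_i$ are \'etale. So there is a bounded number $C$ such that their geometric fibers have at most $C$ points.

\emph{Step 2: a toroidal model over $P$.} Our $k$-point lies in one of the sets $T^\circ$, so it defines a rational map $g:B\dashrightarrow T'$. As $T'$ is proper, $g$ is defined at the generic point of $P$. Let $B_0\subset B$ be a smooth affine open set meeting $P$, on which $g$ is defined, $P$ is smooth with equation $t=0$, and $g(B_0\setminus P)\subset T^\circ$. We will shrink $B_0$ around the generic point of $P$ when necessary.

The map $g$ is a morphism of log schemes $(B_0,P)\to(T',\partial T')$. Let $\mathcal W$ be the base change of $\mathcal V$ in the category of fine saturated log schemes. It is proper and log smooth over $(B_0,P)$, so it is a normal toroidal variety~\cite{Kato,Kato2}. Its boundary $\partial\mathcal W$ is the union of the preimages of $\partial\mathcal V$ and $P$. Over $B_0\setminus P$ it is the ordinary fiber product, and so it is birational to $X$. The pair $(\mathcal W,\partial\mathcal W)$ is lc and $K_{\mathcal W}+\partial\mathcal W$ is Cartier. Since relative logarithmic forms commute with base change, over $\mathcal V_\lambda$ this line bundle is generated by
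\[ \sigma=\sigma_0\wedge d\log z_1\wedge\cdots\wedge d\log z_e, \]
where $\sigma_0$ is a generator of $K_{B_0}+P$.

\emph{Step 3: $Q$ is an lc place.} Let $\Delta^+=\Delta+t_Pf^*P$. Over $B_0$ the pair $(X,\Delta^+)$ is lc, and for some $l>0$ there is a rational $l$-canonical form $\Omega$ with divisor $-l\Delta^+$. Log canonicity says that $\Omega$ has a pole of order at most $l$ along every divisor over $f^{-1}(B_0)$. On the generic fiber, $\Omega$ is regular at the smooth points outside $\Supp\Delta$. Hence the only horizontal poles of $\Omega$ on $\mathcal W$ are in $\partial\mathcal W$. After shrinking $B_0$, its vertical poles lie over $P$, so they are in $\partial\mathcal W$ as well. Thus $\Omega$ is a regular section of $l(K_{\mathcal W}+\partial\mathcal W)$, and consequently
\[ a(Q,\mathcal W,\partial\mathcal W)\leq a(Q,X,\Delta^+)\leq1-t_P<1. \]
The left hand side is a non-negative integer, so it is zero. If we choose $\mathcal V_\lambda$ to meet the center of $Q$ on $\mathcal V$, this means that $\sigma$ has a simple pole along $Q$.

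\emph{Step 4: the residue field.} The subfield $K_0=k(z_1,\ldots,z_e)$ of $\C(X)$ has degree at most $C$, and $\sigma$ is the pullback of a form on $B_0\times(\PP^1)^e$. Let $Q_0$ be the restriction of the divisorial valuation $Q$ to $K_0$. The quantity $1+\ord\sigma$ is multiplied by the ramification index when we pass from $Q_0$ to $Q$, so $\sigma$ has a simple pole along $Q_0$ too. In other words $Q_0$ is an lc place of the simple normal crossing divisor on $B_0\times(\PP^1)^e$ formed by $P$ and the toric boundary. It is therefore a monomial valuation along one of the strata. Since it dominates $P$, this stratum is the product of $P$ with a toric variety, and so $\C(Q_0)$ is purely transcendental over $\C(P)$.

It follows that $H^1(\C(P))\to H^1(\C(Q_0))$ is injective. We also have $[\C(Q):\C(Q_0)]\leq C$, so by corestriction the kernel of $H^1(\C(Q_0))\to H^1(\C(Q))$ is killed by $C!$.
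\end{proof}

\section{Proof of the main result}\label{sec:mainproof}
The residues of Brauer classes are characters of finite covers of the base, so we treat these first.

\subsection{Characters of finite covers}
The covers that we need are in general not of Fano type. For example an elliptic curve can occur as a double cover of $\PP^1$.

\begin{prop}\label{prop:characters}
Let $\Theta=\sum(1-1/m_P)P$ be an admissible boundary on a Fano type variety $Y$ of dimension $d$. Let $Y'\to Y$ be a finite morphism of normal varieties of degree at most $c$, such that all ramification indices over each prime divisor $P$ are at most $m_P$. Let $D'$ be the preimage of $\Theta^{>\nu}$. Then $H^1_{\nr}(Y',D')$ has essential rank at most $2d$.
\end{prop}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $(X,\Delta)$ and $f:X\to B$ be given by Proposition~\ref{prop:model}. Let $\pi:X'\to X$ be the normalization in $\C(Y')$, and write $K_{X'}+\Delta'=\pi^*(K_X+\Delta)$. If $Q'$ lies over $Q$ with ramification index $r$, then
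\[ \coeff_{Q'}\Delta'=1-r(1-\coeff_Q\Delta). \]
By property (2) of Proposition~\ref{prop:model} this is non-negative. So $(X',\Delta')$ is a Calabi-Yau pair, and $\fl{\Delta'}$ is the preimage of $\fl{\Delta}$. The same property shows that $H^1_{\nr}(Y',D')$ is contained in $G=H^1_{\nr}(X',\fl{\Delta'})$.

Let $X'\to B'\to B$ be the Stein factorization. Let $F'$ be the generic fiber of $X'\to B'$ and let $U'=F'_{\reg}\setminus\fl{\Delta'}$. We have $G\subset H^1(U',\Lambda)$, and an exact sequence
\begin{equation}\label{eq:H1seq}
0\to H^1(\C(B'))\to H^1(U',\Lambda)\to H^1(\bar U',\Lambda).
\end{equation}
The variety $\bar F'$ is finite of degree at most $c$ over $\bar F$, so it has a globally generated ample divisor $A'$ of bounded degree. It underlies a Calabi-Yau pair, and so $H^i(\bar F',jA')=0$ for $i,j>0$ by Kodaira vanishing for lc pairs~\cite{Fuj}. By Castelnuovo-Mumford regularity $(e+2)A'$ is very ample \cite[Example 1.8.22]{Laz}. Proposition~\ref{prop:fiber} now shows that the last group in \eqref{eq:H1seq} has essential rank at most $2e$.

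It remains to consider $G_1=G\cap H^1(\C(B'))$. Let $P'\subset B'$ be a prime divisor over $P\subset B$, and choose a prime divisor $Q'\subset X'$ dominating $P'$. The pair $(X',\Delta'+t_P\pi^*f^*P)$ is lc over the generic point of $P$, and so
\[ t_P\ord_{Q'}(P)\leq1-\coeff_{Q'}\Delta'. \]
With $m_P$ as in \eqref{eq:ThetaB}, this gives $\ord_{Q'}(P)\leq m_P$. In particular the ramification index of $P'$ over $P$ is at most $m_P$. By Lemma~\ref{lem:base} the inductive hypothesis applies to $B'\to B$ and $\Theta_B$.

If $m_P\leq\nu$, then $t_P>0$, so $Q'$ is not contained in $\fl{\Delta'}$, and also $\ord_{Q'}(P')\leq\nu$. By (R1) every element of $\nu!\,G_1$ is unramified at $P'$. By induction $G_1$ has essential rank at most $2(d-e)$, and we conclude using Lemma~\ref{lem:rank}.
\end{proof}

\subsection{The Brauer group}
\begin{thm}\label{thm:induction}
If $\Theta$ is an admissible boundary on a Fano type variety $Y$ of dimension $d$, then $H^2_{\nr}(Y,\Theta^{>\nu})$ has essential rank at most $d(d-1)$.
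\end{thm}
\begin{proof}
Again we use induction on $d$, and the case $d=0$ is trivial. Let $(X,\Delta)$ and $f:X\to B$ be given by Proposition~\ref{prop:model}. It is enough to bound the essential rank of $G=H^2_{\nr}(X,\fl{\Delta})$. Writing $U=F_{\reg}\setminus\fl{\Delta}$, we have $G\subset\Br(U)$. We will use a filtration $G\supset G_1\supset G_2$.

Let $G_1$ be the kernel of $G\to\Br(\bar U)$. By Proposition~\ref{prop:fiber}(3),
\begin{equation}\label{eq:step1}
G/G_1\text{ has essential rank at most }e(e-1).
\end{equation}
If $B$ is a point then $G_1=0$ and we are done, so assume that $\dim B>0$.

The group $\mathcal O(\bar U)^*/\bar k^*$ has rank at most $e$, and it embeds in the group of divisors supported on $\fl{\Delta}|_{\bar F}$. We can therefore choose components $S_1,\ldots,S_q$ of $\fl{\Delta}$ dominating $B$, with $q\leq e$, such that every unit on $\bar U$ without zeros or poles along them is constant. Let $G_2\subset G_1$ be the subgroup of classes that are unramified at $S_1,\ldots,S_q$.

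Let $S$ be one of the $S_i$, and let $\alpha\in G_1$. Since $\alpha$ dies over $\bar k$, so does $\partial_S\alpha$, by (R1). Hence $\partial_S\alpha$ lies in the subgroup $H^1(k_S)$ of $H^1(\C(S))$. By Lemma~\ref{lem:horizontal}(2), the class $\nu!\,\partial_S\alpha$ is unramified on $B_S$ away from the preimage of $\Theta_B^{>\nu}$. By Lemmas~\ref{lem:base} and \ref{lem:horizontal}(1) we can apply Proposition~\ref{prop:characters} to $B_S\to B$, and we find that $\partial_S(G_1)$ has essential rank at most $2(d-e)$. As $G_1/G_2$ embeds in $\bigoplus_i\partial_{S_i}(G_1)$,
\begin{equation}\label{eq:step2}
G_1/G_2\text{ has essential rank at most }2e(d-e).
\end{equation}

Let $W\subset F_{\reg}$ be the complement of the components of $\fl{\Delta}$ other than $S_1,\ldots,S_q$. By our choice, $\bar W$ has only constant units. By (R2), the group $G_2$ is contained in the kernel $\Br_1(W)$ of $\Br(W)\to\Br(\bar W)$. The Hochschild-Serre spectral sequence gives an exact sequence
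\[ \Br(k)\to\Br_1(W)\to H^1(k,\Pic\bar W). \]
We claim that the last group has bounded exponent. By Proposition~\ref{prop:fiber}(4), the torsion subgroup of $\Pic\bar W$ has bounded order, and the quotient $M$ is free of bounded rank. The Galois group acts on $M$ through a finite subgroup $\Gamma\subset GL(M)$, whose order is bounded by Minkowski's theorem. The group $H^1(k,M)=H^1(\Gamma,M)$ is killed by $|\Gamma|$, and the claim follows. So there is a bounded $N_1$ such that each element of $N_1G_2$ has the form $f^*\beta$ with $\beta\in\Br(k)$.

Let $P\subset B$ be a prime divisor with $m_P\leq\nu$, and let $Q\subset X$ be a prime divisor dominating $P$. Then $t_P>0$, so $Q$ is not contained in $\fl{\Delta}$, and the multiplicity of $Q$ in $f^*P$ is at most $\nu$. Since $f^*\beta$ is unramified at $Q$, (R1) shows that $\nu!\,\partial_P\beta$ dies in $H^1(\C(Q))$. By Proposition~\ref{prop:vertical}, there is a bounded $N_2$, independent of $P$, such that $N_2\,\partial_P\beta=0$. Therefore
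\[ N_1N_2\,G_2\subset f^*H^2_{\nr}(B,\Theta_B^{>\nu}), \]
and by Lemma~\ref{lem:base} and induction,
\begin{equation}\label{eq:step3}
G_2\text{ has essential rank at most }(d-e)(d-e-1).
\end{equation}
The bounds in \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} add up to $d(d-1)$.
\end{proof}

Theorem~\ref{thm:brauer} follows by taking $\epsilon=1/(\nu+1)$ and $\Theta=(1-\epsilon)D$.

\subsection{Sasakian manifolds}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
A positive Sasakian manifold has a metric of positive Ricci curvature, obtained by a transverse homothety, so $\pi_1(L)$ is finite. Passing to the universal cover, we can assume that $L$ is simply connected, and then $\pi_2(L)=H_2(L,\Z)$. Every Sasakian structure is a smooth limit of quasi-regular ones, and positivity is an open condition, so we can also assume that $L$ is quasi-regular (see \cite[Chapter 7]{BG} for these facts).

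The cone over $L$, with its vertex removed, is then a smooth variety $U$ homotopy equivalent to $L$. It is the total space of a Seifert $\C^*$-bundle $\pi:U\to Y$ over a Fano orbifold of dimension $d=n-1$ (see \cite{Kol05,BG}). Concretely, this means the following.
\begin{itemize}
\item For each prime divisor $P\subset Y$ we have $\pi^*P=m_PQ$, where $Q$ is a prime divisor and $\C(Q)$ is purely transcendental over $\C(P)$.
\item With $\Theta=\sum(1-1/m_P)P$, the pair $(Y,\Theta)$ is log Fano.
\item Over a smooth dense open set $Y_0\subset Y$ there is an equivariant isomorphism $\pi^{-1}(Y_0)\cong\C^*\times Y_0$.
\end{itemize}

Let $a\in H^2(U,\Lambda)$. Since $H^1(U,\Lambda)=0$, the K\"unneth formula shows that the pullback of $a$ under the action map $\C^*\times U\to U$ is $1\times a$. Restricting to $\C^*\times Y_0$, we see that $a|_{\pi^{-1}(Y_0)}$ is pulled back from $Y_0$. Hence every element of $\Br(U)$ has the form $\pi^*\beta$ with $\beta\in\Br(\C(Y))$. As $\pi^*\beta$ is unramified at $Q$, and $H^1(\C(P))\to H^1(\C(Q))$ is injective, (R1) gives $m_P\,\partial_P\beta=0$ for every $P$. Thus
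\[ \nu!\,\Br(U)\subset\pi^*H^2_{\nr}(Y,\Theta^{>\nu}). \]
By Theorem~\ref{thm:induction}, $\Br(U)$ has essential rank at most $(n-1)(n-2)$. By \eqref{eq:brauerseq} the same holds for the finite group $\Tors H^3(U,\Z)\cong\Tors H_2(L,\Z)$.
\end{proof}

\section{Examples and Applications}\label{sec:examples}
Our examples are joins in the sense of Boyer-Galicki (see \cite{BG00} and \cite[Section 7.6]{BG}). Let $M$ be the link of an isolated weighted homogeneous hypersurface singularity in $\C^4$, whose weights have no common factor. It is a simply connected Sasakian $5$-manifold, and a circle bundle over an orbifold $Z$, with Euler class $H$. We have $c_1(Z)=IH$, where the index $I$ is the sum of the weights minus the degree.

Let $j=n-3\geq1$. For coprime positive integers $a,b$ define
\[ L=(M\times S^{2j+1})/S^1,\qquad \lambda\cdot(x,y)=(\lambda^b\cdot x,\lambda^{-a}y). \]
If $a$ is coprime to the orders of all isotropy groups in $M$, then the action is free. In this case $L$ is the circle bundle over $Z\times\PP^j$ with Euler class $aH+bh$, where $h$ is the hyperplane class, and it is a Sasakian manifold of dimension $2n-1$. The homotopy sequence of $M\times S^{2j+1}\to L$ shows that $L$ is simply connected, and
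\begin{equation}\label{eq:join}
\pi_2(L)\cong H_2(M,\Z)\oplus\Z.
\end{equation}
If $M$ is Sasaki-Einstein and $(a,b)$ is proportional to $(I,j+1)$, then $L$ is Sasaki-Einstein.

For coprime integers $m,l\geq2$ let $M(m,l)$ be the link of
\[ x^m+y_1^l+y_2^l+y_3^l=0. \]
Its base is $\PP^2$, with multiplicity $m$ along a smooth curve of degree $l$, and its index is $I=l+3m-lm$. By Koll\'ar's formula \cite[Theorem 5.7]{Kol05},
\[ H_2(M(m,l),\Z)=(\Z/m)^{(l-1)(l-2)}. \]

\subsection{Manifolds with no Sasaki-Einstein metric}
\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Let $N$ be the integer in Theorem~\ref{thm:main}, and let $p$ be a prime larger than $N$ and $n+1$. Take $M=M(p,n+1)$ and $a=1$, and choose $b\in\{1,2\}$ with $b\equiv j+1\bmod2$. On $L$ we have $H=-bh$, so the first Chern class of the contact distribution is $(j+1-bI)h$. Since $p$ is odd, $I$ is odd, and so $L$ is spin. The group $SU(j+1)$ acts on $L$ with finite kernel, so $L$ has a metric of positive scalar curvature by Lawson-Yau~\cite{LY}. By \eqref{eq:join},
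\[ \Tors\pi_2(L)=(\Z/p)^{n(n-1)}. \]
Multiplication by $N$ is an automorphism of this group, and $n(n-1)>(n-1)(n-2)$. By Theorem~\ref{thm:main}, $L$ is not homotopy equivalent to a closed positive Sasakian manifold. Different primes give different homotopy types.
\end{proof}

\subsection{Unbounded torsion}
The two infinite series in \eqref{eq:kollar} persist in higher dimensions.

\begin{prop}\label{prop:unbounded}
For every $n\geq4$, the following groups occur as $\Tors\pi_2(L)$ for simply connected Sasaki-Einstein manifolds $L$ of dimension $2n-1$:
\begin{enumerate}
\item $(\Z/m)^2$, for every $m\geq4$ not divisible by $3$.
\item $(\Z/2)^{2g}$, for every $g\geq4$ with $g\equiv1\bmod3$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1) take $M=M(m,3)$, which is Sasaki-Einstein by \cite{BG06} or by the criterion for Brieskorn-Pham links in \cite{LST}. For (2) take the link of a quasi-smooth hypersurface of degree $8g+4$ in $\PP(2,4,4g,4g+1)$. Jeong-Kim-Park-Won~\cite{JKPW1} showed that it is Sasaki-Einstein, with $H_2(M,\Z)=\Z^2\oplus(\Z/2)^{2g}$. In both cases $I=3$ and the orders of the isotropy groups are coprime to $3$. Taking $(a,b)$ proportional to $(3,j+1)$, we have $a\in\{1,3\}$, so the join is smooth and Sasaki-Einstein. Now apply \eqref{eq:join}.
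\end{proof}

Thus in every dimension at least two generators are needed in Theorem~\ref{thm:main}, and the factor $N$ cannot be omitted.

\section{Further Discussion}\label{sec:discuss}
Theorem~\ref{thm:brauer} allows arbitrary klt singularities, and in this generality the quadratic growth of the rank is necessary. The base of a Sasakian manifold is more special, since all of its local groups are cyclic. We have not used this. The toric classes responsible for the quadratic growth come from non-cyclic local groups, and the only source of large torsion on smooth links that we know is an elliptic curve, as in Proposition~\ref{prop:unbounded}(1). This suggests that Koll\'ar's bound may hold without change.

\begin{que}
Can the number $(n-1)(n-2)$ in Theorem~\ref{thm:main} be replaced by $2$ for all $n$?
\end{que}

Our induction uses the torus action on the cone in order to reach a projective variety. For fundamental groups the local statement follows from the global one by passing to a Koll\'ar component, as in \cite{BFMS}. In degree two this would require a Lefschetz-type theorem that we do not have.

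\begin{que}
Does the analogue of Theorem~\ref{thm:main} hold for the smooth locus of the link of an arbitrary klt singularity?
\end{que}

Finally, Theorem~\ref{thm:main} says nothing about $2$-connected manifolds. A simply connected $5$-manifold is highly connected, so \eqref{eq:kollar} can also be read as a statement about the middle homology. In higher dimensions that group is not a birational invariant, and a different method would be needed.

\begin{que}
For $n\geq4$, are there restrictions on the torsion of $H_{n-1}(L,\Z)$ for $(n-2)$-connected Sasaki-Einstein manifolds of dimension $2n-1$, beyond those that hold for all Sasakian manifolds?
\end{que}

\end{document}
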